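\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sw}{\operatorname{sw}}

\title{Enumeration of intersection graphs of\\ $t$-intersecting $x$-monotone curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fox, Pach, and Suk showed that $n$ $x$-monotone curves, any two of which meet at most once, have $2^{n^{4/3+o(1)}}$ possible intersection graphs. We allow any two curves to meet up to $t$ times. For every fixed $t$, we prove that there are at most $2^{O(n^{3/2-c/t})}$ intersection graphs, where $c>0$ is an absolute constant. The constant $3/2$ is best possible: for every $\varepsilon>0$ there is a $t$ for which the number is $2^{\Omega(n^{3/2-\varepsilon})}$. Our upper bound comes from a small cover by complete bipartite graphs, and it also bounds the number of tangencies. If $t$ may grow like $\log^3 n$, the count rises to $2^{\Theta(n^2)}$.
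\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a labelled family of curves has a vertex for each curve and an edge for each pair of curves that meet. A curve is \emph{$x$-monotone} if it is the graph of a continuous function on a closed bounded interval. A family is \emph{$t$-intersecting} if no two of its members have more than $t$ common points. For $t=1$ one speaks of \emph{pseudo-segments}. Let $g_t(n)$ be the number of graphs on $\{1,\ldots,n\}$ that are intersection graphs of $t$-intersecting families of $x$-monotone curves. Unless stated otherwise, $t$ is fixed, and implied constants may depend on it.

Pach and T\'oth \cite{PT} proved that arbitrary curves have $2^{(3/4+o(1))\binom n2}$ intersection graphs, while $t$-intersecting curves have only $2^{o(n^2)}$. A theorem of Alon, Balogh, Bollob\'as, and Morris \cite{ABBM} on hereditary properties turns the latter bound into $2^{O(n^{2-\varepsilon_t})}$ for some $\varepsilon_t>0$. Much more is known for $t=1$. Kyn\v cl \cite{K} obtained the bound $2^{O(n^{3/2}\log n)}$ for pseudo-segments, and Fox, Pach, and Suk \cite{FPS} proved that
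\begin{equation}\label{fps}
2^{\Omega(n^{4/3})}\le g_1(n)\le 2^{O(n^{4/3}\log^2 n)}.
\end{equation}

The lower bound in (\ref{fps}) starts from an extremal point--line configuration. As Suk and Zhou \cite{SZ} note, no better incidence construction was available for larger $t$. The upper bound uses the fact that the endpoints of a short curve decide which long curves it meets. This fails for $t\ge2$, since two curves can form a small lens anywhere. We know of no earlier upper bound whose exponent stays away from $2$ as $t$ grows.

In this paper we drop the hypothesis $t=1$. Our first result shows that the exponent $4/3$ does not survive.

\begin{theorem}\label{lower}
There is an absolute constant $C$ such that, for every fixed $t\ge2$,
$$g_t(n)\ge 2^{\Omega\left(n^{3/2-C/(\log t)^{1/3}}\right)}.$$
\end{theorem}

\noindent Our main result is that the exponent never reaches $3/2$.

\begin{theorem}\label{upper}
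There is an absolute constant $c>0$ such that, for every fixed $t\ge1$,
$$g_t(n)\le 2^{O\left(n^{3/2-c/t}\right)}.$$
\end{theorem}

Thus the exponent is below $3/2$ for each $t$, and it tends to $3/2$ as $t\to\infty$. For $t=1$, the bound (\ref{fps}) is stronger than Theorem~\ref{upper}. We do not determine the exponent for any single $t\ge 2$.

Two curves \emph{touch} if they have exactly one common point and do not cross there. Keszegh and P\'alv\"olgyi \cite{KP} bounded the number of touching pairs among $n$ $t$-intersecting curves by $O(n^{2-1/(t+3)})$. For $x$-monotone pseudo-segments, Ackerman and Keszegh \cite{AK} obtained $O(n^{4/3}\log^{1/3}n)$. If no three $x$-monotone curves share a point, each touching can be undone by a small vertical push, independently of the others. So a family with $\tau$ touching pairs gives $g_t(n)\ge2^\tau$, and Theorem~\ref{upper} has the following consequence.

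\begin{corollary}
A $t$-intersecting family of $n$ $x$-monotone curves, no three through a point, has $O(n^{3/2-c/t})$ touching pairs.
\end{corollary}

Finally, the bound on $t$ cannot be relaxed to a large power of $\log n$.

\begin{theorem}\label{polylog}
There is an absolute constant $C$ such that $g_t(n)=2^{(3/4+o(1))\binom n2}$ whenever $t\ge C\log^3n$.
\end{theorem}

We prove Theorem~\ref{lower} in Section~\ref{seclower}. Section~\ref{secvc} sets up a combinatorial model and collects the sampling tools. Theorem~\ref{upper} is proved in Section~\ref{secupper}, and Theorem~\ref{polylog} in Section~\ref{secpoly}. We end with some open questions.

\section{Proof of Theorem \ref{lower}}\label{seclower}

We build many curves through many points of a nearly square grid. Then we reroute each curve near each of these points, as in \cite{FPS}.

\begin{theorem}\label{lowerd}
Let $d\ge2$ be an integer, $m=2^{d^2}$, and $t=4dm^{2d+1}$. Then $g_t(n)\ge 2^{\Omega(n^{3/2-3/(4d+6)})}$.
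\end{theorem}

This implies Theorem~\ref{lower}, because $\log t=O(d^3)$ and $g_t(n)$ is nondecreasing in $t$. (For small $t$, Theorem~\ref{lower} is trivial once $C$ is large.)

Let $u=2^dm$, let $k$ be a large integer, and put $L=m^k$. Write $x\in\{0,\ldots,L-1\}$ in base $m$ as $x=\sum_{j<k}x_jm^j$. For a polynomial $p$, define
$$f_p(x)=\sum_{j=0}^{k-1}x_j\,u^j\,p(j).$$

\begin{lemma}\label{signs}
Let $p\ne0$ be a real polynomial of degree less than $d$, let $y\in\mathbb R$, and let $h=f_p+y$. Then $h(x)h(x+1)\le0$ for at most $t$ values of $x$.
\end{lemma}

\begin{proof}
Call $j\in\{0,\ldots,k-1\}$ \emph{bad} if $|j-z|<1$ for some complex root $z$ of $p$, and \emph{good} otherwise. Fewer than $2d$ values are bad. If $j$ is good and $i<j$, then $|i-z|\le 2^{j-i}|j-z|$ for every root $z$, so $|p(i)|\le2^{d(j-i)}|p(j)|$. Hence, for good $j$,
\begin{equation}\label{dom}
(m-1)\sum_{i<j}u^i|p(i)|<u^j|p(j)|.
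\end{equation}

A \emph{$j$-block} is a set of $m^j$ consecutive integers that share the digits $x_j,\ldots,x_{k-1}$. Its \emph{range} is the smallest interval containing the values of $h$ on it. The length of the range is the left side of (\ref{dom}). So if $j$ is good, the $j$-blocks inside a $(j+1)$-block have disjoint ranges, which increase or decrease according to the sign of $p(j)$. Call a block \emph{active} if its range contains $0$. An active $(j+1)$-block contains at most one active $j$-block if $j$ is good, and at most $m$ otherwise. Thus for every $j$ there are at most $m^{2d}$ active $j$-blocks.

Split $\{0,\ldots,k-1\}$ into at most $4d$ runs, each either a single bad value or a maximal sequence of consecutive good values. Suppose $h(x)h(x+1)\le0$, and let $\{i,\ldots,j\}$ be the run containing the highest position in which the digits of $x$ and $x+1$ differ. Then the step from $x$ to $x+1$ joins two consecutive $i$-blocks inside an active $(j+1)$-block. For a bad run, that block contains at most $m-1$ such steps. On a good run $p$ has constant sign, so the ranges of the $i$-blocks are disjoint and in monotone order, and there are at most two such steps. The total is at most $4d\cdot m^{2d}\cdot m$.
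\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerd}]
Let $q=2^{dk}=L^{1/d}$ and $Y=q^3L$. There are $L$ polynomials $p$ of degree less than $d$ with coefficients in $\{0,\ldots,q-1\}$. Since $u^k=qL$, each satisfies $0\le f_p\le dk^dq^2L\le Y$ when $k$ is large.

For each such $p$ and each $y\in\{1,\ldots,Y\}$, draw the polygonal path through the points
$$\left(x,\ f_p(x)+y+\tfrac12\xi_{p,y,x}+\eta_{p,y}\right),\qquad x=0,\ldots,L-1,$$
and extend it horizontally by one unit at both ends. Here the numbers $\eta_{p,y}\in(0,1/10)$ are distinct, and the bits $\xi_{p,y,x}\in\{0,1\}$ are arbitrary. At an integer $x$, the heights of two paths are distinct, and their difference is at distance less than $1$ from the integer $h(x)=f_{p-p'}(x)+y-y'$. So the paths meet at most once between $x$ and $x+1$, and only if $h(x)h(x+1)\le0$. They are disjoint if $p=p'$, and otherwise they meet at most $t$ times by Lemma~\ref{signs}.

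For $0\le x<L$ and $1\le z\le2Y$, add the segment from $(x-\delta,z+0.4)$ to $(x+\delta,z+0.7)$, with $\delta>0$ very small. These segments are pairwise disjoint. Such a segment meets the path of $(p,y)$ exactly once if $z=f_p(x)+y$ and $\xi_{p,y,x}=1$, and misses it otherwise. So the intersection graph determines all the bits.

We have used $3LY=3L^{2+3/d}$ curves and obtained $2^{L^2Y}=2^{L^{3+3/d}}$ graphs. Note that $(3d+3)/(2d+3)=3/2-3/(4d+6)$. For general $n$, take the largest $k$ with $3LY\le n$ and add isolated segments.
\end{proof}

\section{Tools from VC-dimension theory}\label{secvc}

An \emph{$s$-sequence} on a finite set $F$ is a sequence of linear orders $<_1,\ldots,<_T$ on $F$ in which any two elements swap at most $s$ times. We call the indices \emph{times}. An \emph{interval} is a nonempty set of consecutive times. For an interval $I$, write $f\to_Ig$ if $f<_xg$ for some $x\in I$, and let $\sw_I(f,g)$ be the number of swaps of $f$ and $g$ between consecutive times of $I$. The two elements \emph{cross} in $I$ if $\sw_I(f,g)>0$. A set with no crossing pair is a \emph{chain} in $I$.

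In this section and the next, $s\ge1$ is fixed, implied constants depend only on $s$, and
$$D=6s+6.$$
A \emph{test} is a pair $(c,J)$ with $c\in F$ and $J$ an interval. Its \emph{outcome} on $f\in F$ records whether $f\to_Jc$ and whether $c\to_Jf$.

\begin{lemma}\label{shatter}
Any $m\ge1$ tests divide $F$ into $O(m^D)$ classes according to their outcomes.
\end{lemma}

\begin{proof}
Split the times into $O(m^2)$ intervals $J_1,J_2,\ldots$, in increasing order, so that each test interval is a union of some of them and no two test elements cross in any $J_i$. Give $f$ the 0--1 vector whose coordinate $(i,c)$ records whether $f\to_{J_i}c$, where $c$ runs over the test elements. List the $O(m^3)$ coordinates by increasing $i$.

If $f$ has a $1$ and $g$ has a $0$ in coordinate $(i,c)$, then $f\to_{J_i}g$. For fixed $i$, the sets $\{c:f\to_{J_i}c\}$ are nested as $f$ varies, so two coordinates with the same $i$ cannot show differences of opposite signs. Hence the difference of two vectors changes sign at most $s$ times, and no $s+2$ coordinates are shattered. By the Sauer--Shelah lemma \cite{Sa,Sh}, vectors of length $M$ with this property number $O(M^{s+1})$. So there are $O(m^{3s+3})$ vectors. The same bound holds for the relations $c\to_{J_i}f$, and the two vectors together determine the outcomes.
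\end{proof}

Let $\mathcal Y$ consist of the sets $\{f:f\to_Jc\}$, $\{f:c\to_Jf\}$, and $\{f:f\text{ crosses }c\text{ in }J\}$, over all tests $(c,J)$. By Lemma~\ref{shatter}, the dual of $\mathcal Y$ has bounded VC-dimension, and hence so does $\mathcal Y$ \cite[Section 10.3]{mat}. The $\varepsilon$-approximation and $\varepsilon$-net theorems therefore give the following.

\begin{lemma}[\cite{VC,HW}]\label{sample}
Let $X\subset F$ be nonempty.
\begin{enumerate}
\item[(a)] For $\rho>0$, there is a subset $X^*\subset X$, of size bounded in terms of $s$ and $\rho$, such that the proportions of $X$ and of $X^*$ lying in any $Y\in\mathcal Y$ differ by at most $\rho$.
\item[(b)] For $r\ge2$, a random sample of $O(r\log r)$ elements of $X$ has, with probability at least $9/10$, an element in every $Y\in\mathcal Y$ with $|Y\cap X|>|X|/r$.
\end{enumerate}
\end{lemma}

We also use the near-linear bound for Davenport--Schinzel sequences of fixed order, in the following form.

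\begin{lemma}[\cite{DS,SA}]\label{ds}
If $X\subset F$ has at most $q$ elements, then every interval splits into $q^{1+o(1)}$ intervals, in each of which the lowest element of $X$ does not change. The same holds for the highest element.
\end{lemma}

\section{Intersection graphs of $t$-intersecting $x$-monotone curves}\label{secupper}

A \emph{biclique} is a complete bipartite subgraph. We deduce Theorem~\ref{upper} from the following statement.

\begin{theorem}\label{cover}
Consider an $s$-sequence on $U\cup V$, where $U$ and $V$ are disjoint sets of size $n$. Let $G$ be the bipartite graph joining $a\in U$ to $b\in V$ whenever $a<_xb$ for some time $x$. Then $G$ is a union of bicliques with $O(n^{3/2-1/(256D)})$ vertices in total.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{upper}]
Let the curves be the graphs of $h_1,\ldots,h_n$. As times, take the $x$-coordinates of all endpoints and intersection points. Let $U=\{a_1,\ldots,a_n\}$ and $V=\{b_1,\ldots,b_n\}$. At time $x$, give $a_i$ and $b_i$ the value $h_i(x)$ if it is defined. Otherwise give $a_i$ the value $+\infty$ and $b_i$ the value $-\infty$. Order $U\cup V$ by value, breaking ties by a fixed order in which $U$ precedes $V$.

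For two given curves, the endpoints and common points cut the $x$-axis into at most $t+4$ points and $t+5$ open intervals. On each of these, the order of the corresponding elements is constant. So we have an $s$-sequence with $s=2t+8$. By the intermediate value theorem, curves $i$ and $j$ meet if and only if both $a_ib_j$ and $a_jb_i$ are edges of $G$. Hence $G$ determines the intersection graph.

A cover by bicliques with $Z$ vertices in total can be written down with $O(Z\log n)$ bits. Since $D\le66t$, Theorem~\ref{cover} gives the result with $c=10^{-5}$.
\end{proof}

To prove Theorem~\ref{cover}, we recursively split the problem into smaller ones, each with sides $A\subset U$ and $B\subset V$. Then we follow a set $S\subset U$ down the recursion. While its members rarely cross, $S$ behaves like a chain. An element of $V$ can peak against a chain in only a few places, so the subproblems meeting $S$ have almost disjoint sides $B$. Once the members of $S$ cross often, we use that they have only $O(|S|^2)$ swaps in all. The Cauchy--Schwarz inequality combines these two facts into a bound on $\sum|A||B|^{1/2}$.

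\subsection{Subdividing a box}

A \emph{box} is a triple $P=(A,B,I)$, where $A\subset U$ and $B\subset V$ are nonempty and $I$ is an interval. Triples with an empty side are always discarded. The \emph{size} of $P$ is $|P|=|A||B|$. Its \emph{edges} are the pairs $(a,b)\in A\times B$ with $a\to_Ib$. We write $f\in P$ if $f\in A\cup B$.

A \emph{subdivision} of $P$ consists of a list of boxes $P'=(A',B',I')$ with $A'\subset A$, $B'\subset B$, $I'\subset I$, a list of bicliques of $G$ with sides in $A$ and $B$, and a list of tests, such that
\begin{itemize}
\item every edge of $P$ is an edge of one of the boxes or bicliques, and
\item on each side of $P$, the outcomes of the tests on an element determine which boxes contain it.
\end{itemize}
Replacing one of the boxes by a subdivision of it gives a new subdivision of $P$. All subdivisions below have lists of bounded length. The bound depends on $s$ and the chosen parameters, but not on $P$ or $n$. In particular, if one side of $P$ has bounded size, we can cover its edges by stars and use no boxes.

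Fix $\gamma=1/(1024D)$. The \emph{load} of a list of boxes, relative to $P$, is
$$\max_f\ \sum_{P'\ni f}\left(|P'|/|P|\right)^\gamma.$$
If every box of a list is replaced by a list of load at most $\mu$ relative to that box, the load is multiplied by at most $\mu$.

A box $(A',B',I')$ is \emph{separated} at a time $x$, not necessarily in $I'$, if $b<_xa$ for all $a\in A'$ and $b\in B'$. Our first lemma is the usual range-tree decomposition.

\begin{lemma}\label{sep}
There is a constant $\mu_0=\mu_0(s)\ge1$ with the following property. For every time $x$ and every $W\ge1$, each box $P$ has a subdivision of load at most $\mu_0$ in which every box is separated at $x$ or has size at most $|P|/W$.
\end{lemma}

\begin{proof}
If $|A|=1$, use a star. Otherwise let $c$ be the $\lceil|A|/2\rceil$-th lowest element of $A$ at time $x$. Use the test $(c,\{x\})$ to split each side into the parts $A^-,B^-$ at or below $c$ and the parts $A^+,B^+$ above $c$. Then $A^-\times B^+$ is a biclique, and $(A^+,B^-,I)$ is separated at $x$. The boxes $(A^-,B^-,I)$ and $(A^+,B^+,I)$ have no common element and have size at most $\frac23|P|$. Repeat on these two until the size is at most $|P|/W$. The load is at most $1+\sum_{i\ge0}(2/3)^{\gamma i}$.
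\end{proof}

The next lemma shows that sparse parts of a box can be subdivided cheaply. Its second case is a shallow cutting argument in the style of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{dense}
There is a constant $\rho=\rho(s)>0$ with the following property. Every box $P=(A,B,I)$ has a subdivision whose boxes are at most one \emph{core} $(A_0,B_0,I)$ and a list of other boxes of load at most $1/2$. Each $a\in A_0$ lies in at least $\rho|B|$ edges of $P$ and crosses at least $\rho|A|$ elements of $A$ in $I$. The same holds with the two sides exchanged.
\end{lemma}

\begin{proof}
Let $r$ be a large integer and $\rho=r^{-4}$. We may assume $|A|,|B|\ge r$. By Lemma~\ref{sample}(a), boundedly many tests $(c,I)$ estimate two proportions for each $a\in A$, each within $\rho/2$: the proportion of $B$ joined to $a$ in $P$, and the proportion of $A$ that $a$ crosses in $I$. Put $a$ in $A_0$ if both estimates are at least $3\rho/2$. Split the rest of $A$ into $A_1$ and $A_2$, so that each element of $A_1$ lies in at most $2\rho|B|$ edges and each element of $A_2$ crosses at most $2\rho|A|$ elements of $A$. Define $B_0,B_1,B_2$ likewise.

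It suffices to subdivide each of $(A_1,B,I)$, $(A_2,B,I)$, $(A,B_1,I)$, $(A,B_2,I)$ with load at most $1/8$ relative to $P$. Reversing all orders exchanges the roles of the sides, so we treat only the first two boxes.

\medskip
\noindent\emph{The box $(A_2,B,I)$.} Sort $A_2$ at the first time $x$ of $I$. Cut it into consecutive groups $A^{(1)},A^{(2)},\ldots$ of $\lceil|A|/r\rceil$ elements, the last possibly smaller. There are at most $r$ groups. If $a\in A^{(i)}$ crossed $a'\in A^{(j)}$ with $j\ge i+2$, then every element of $A^{(i+1)}$ would cross $a$ or $a'$. This is impossible, as $4\rho<1/r$. So $A^{(i)}$ stays below $A^{(j)}$ throughout $I$ whenever $j\ge i+2$.

Let $c_i$ be the lowest element of $A^{(i)}$ at time $x$. For $b\in B$, let $i(b)$ be the largest $i$ with $c_i\to_Ib$, or $0$ if there is none. Then $b$ is joined to all of $A^{(i)}$ if $i\le i(b)-2$, and to none of it if $i\ge i(b)+3$. For each $i$, take the biclique $A^{(i)}\times\{b:i(b)\ge i+2\}$ and the box $(A^{(i)},\{b:i-2\le i(b)\le i+1\},I)$. The tests are $(c_i,\{x\})$ and $(c_i,I)$. Every element lies in at most four boxes, so the load is at most $4(2/r)^\gamma\le1/8$.

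\medskip
\noindent\emph{The box $(A_1,B,I)$.} If its size is at most $|P|/r$, keep it. Otherwise at most a $2r^{-3}$ proportion of its pairs are edges. Take random samples $A^*\subset A_1$ and $B^*\subset B$ of size $O(r\log r)$. By Markov's inequality, we can fix them so that both satisfy Lemma~\ref{sample}(b) and at most a $1/r$ proportion of each side is joined to the opposite sample.

By Lemma~\ref{ds}, $I$ splits into at most $r^{1+\gamma/2}$ intervals $J$, in each of which $A^*$ has a fixed lowest element $c_J$ and $B^*$ has a fixed highest element $d_J$. Put
$$A_J=\{a\in A_1:a\to_Jc_J\},\qquad B_J=\{b\in B:d_J\to_Jb\}.$$
These sets miss the samples, so $|A_J|\le|A_1|/r$ and $|B_J|\le|B|/r$. Call an element \emph{exceptional} if it is joined to the opposite sample or lies in more than $r^\gamma$ of these sets. The exceptional sets $A_e\subset A_1$ and $B_e\subset B$ make up at most a $2r^{-\gamma/2}$ proportion of their sides.

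Suppose $a$ and $b$ are not exceptional and $a<_xb$ for some $x\in J$. Then $d_J<_xa<_xb<_xc_J$, so $a\in A_J$ and $b\in B_J$. Hence the boxes $(A_e,B,I)$, $(A_1,B_e,I)$, and $(A_J\setminus A_e,B_J\setminus B_e,J)$ cover all edges. The tests are $(c_J,J)$, $(d_J,J)$, and $(c,I)$ for $c\in A^*\cup B^*$. The load is at most $2(2r^{-\gamma/2})^\gamma+r^\gamma r^{-2\gamma}\le1/8$.
\end{proof}

We can now state one step of the recursion.

\begin{lemma}\label{part}
There is a constant $N=N(s)\ge2$ such that every box $P=(A,B,I)$ has a subdivision with at most $N$ boxes, bicliques, and tests and with the following properties. Here $\theta(P')=(|P'|/|P|)^{2\gamma}$.
\begin{enumerate}
\item[(i)] Every box has $\theta(P')\le\frac12$, and $\sum_{P'\ni a}\theta(P')\sw_{I'}(a,a')\le\frac12\sw_I(a,a')$ for all $a,a'\in A$.
\item[(ii)] $\sum_{P'\ni a}\theta(P')|A'|\le\frac12|A|$ for all $a\in A$.
\item[(iii)] If $S\subset A$ is a chain in $I$, then $\sum_{P':\,A'\cap S\ne\emptyset}\theta(P')|B'|\le\frac14|B|$.
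\end{enumerate}
The same holds with the two sides exchanged.
\end{lemma}

\begin{proof}
Let $K=\lceil(s+1)/\gamma\rceil$. We choose a large integer $\lambda$, put $Q=\lambda^K$, and then choose $W$ much larger than $Q$. Call a box \emph{tiny} if its size is at most $|P|/W$.

A pair $(a,b)\in A\times B$ has an \emph{entry} at time $x$ if $b<_{x-1}a$ and $a<_xb$. There are at most $s|P|$ entries. So we can choose times $x_0\le x_1\le\cdots\le x_Q$, where $x_0$ and $x_Q$ are the ends of $I$, with at most $s|P|/Q$ entries strictly between $x_{j-1}$ and $x_j$ for each $j$. Regard the \emph{windows} $J_j=[x_{j-1},x_j]$ as the leaves of a complete $\lambda$-ary tree of height $K$. Each vertex of this tree stands for the union of the windows below it. Let $X_j$ be the set of at most $2K+2$ endpoints of the intervals on the path from the root to $J_j$.

For each $j$, start with the box $(A,B,J_j)$. For each $x\in X_j$ in turn, apply Lemma~\ref{sep} to all current boxes that are not tiny. Now every box is tiny or is separated at all times in $X_j$. Next, apply Lemma~\ref{dense} to every box that is not tiny, set the cores aside, and repeat on the other new boxes that are not tiny. We call the boxes to which Lemma~\ref{dense} is applied the \emph{hosts} of window $j$.

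Each round at least halves the load. So the process stops after a bounded number of rounds, and the hosts and tiny boxes of window $j$ together have load at most $\mu=2\mu_0^{2K+2}$ relative to $P$. Note that $\mu$ does not depend on $\lambda$ or $W$. The boxes of our subdivision are the cores and tiny boxes of all windows.

For every element $f$, the tiny boxes containing $f$ satisfy $\sum\theta(P')\le Q\mu W^{-\gamma}\le1/8$. So the tiny boxes contribute at most $\frac18\sw_I(a,a')$, $\frac18|A|$, and $\frac18|B|$ to the three sums.

Let $P'$ be the core of a host $H=(A_H,B_H,I_H)$ of window $j$. As $H$ is separated at $x_{j-1}$ and $x_j$, each of its edges has an entry strictly between these times. It has at least $\rho|P'|$ edges, so $|P'|\le s|P|/(\rho Q)$. Hence
\begin{equation}\label{core}
\theta(P')\le\beta\,(|H|/|P|)^\gamma,\qquad\text{where }\beta=(s/(\rho Q))^\gamma=O(\lambda^{-s-1}).
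\end{equation}
Since $\sum_j\sw_{J_j}(a,a')=\sw_I(a,a')$, the cores contribute at most $\beta\mu\sw_I(a,a')$ to the sum in (i). If $a\in A'$, then $\rho|A'|\le\sum_{a'\in A}\sw_{I_H}(a,a')$. So the cores contribute at most $\beta\mu\rho^{-1}s|A|$ to the sum in (ii).

For (iii), fix $b\in B$. Call window $j$ \emph{marked} if some $a_j\in S$ is above $b$ at all times in $X_j$ and satisfies $a_j\to_{J_j}b$.

\begin{claim}\label{peaks}
At most $(K\lambda+1)^s$ windows are marked.
\end{claim}

\begin{proof}
The order of $S$ is the same throughout $I$. At each inner vertex of the tree with marked leaves below it, choose one such leaf $j$ with $a_j$ highest, and call the edge leading towards it \emph{preferred}.

Consider the path from the root to a marked leaf $j$. Suppose it uses a non-preferred edge, from an interval $I_1$ to its child $I_2$. Then another child of $I_1$ has a marked leaf $j'$ with $a_j$ at or below $a_{j'}$. So $a_j<_yb$ for some $y\in J_{j'}$. But $a_j$ is above $b$ at the endpoints of $I_1$ and $I_2$. Hence $y$ lies strictly between an endpoint of $I_1$ and the corresponding endpoint of $I_2$, and $a_j$ swaps with $b$ between these two endpoints.

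Different edges of the path give different swaps, so the path has at most $s$ non-preferred edges. The leaf is determined by the levels of these edges and the children they lead to.
\end{proof}

Suppose a core $P'$ with host $H$ contains some $a\in S$. Then $a$ is joined in $H$ to at least $\rho|B'|$ elements $b\in B_H$, and the window of $H$ is marked for each of them. Summing over $b$ and using (\ref{core}), we see that the cores contribute at most $\beta\mu\rho^{-1}(K\lambda+1)^s|B|$ to the sum in (iii).

For large $\lambda$ we have $\beta\mu\rho^{-1}s(K\lambda+1)^s\le1/8$, and (i)--(iii) follow. The properties of hosts and cores that we used are symmetric in the two sides, so the exchanged statements hold as well.
\end{proof}

\subsection{Summing over the recursion}

Apply Lemma~\ref{part} to the box $(U,V,[1,T])$, then to each of the resulting boxes, and so on. By (i) the sizes decrease, so we obtain a finite rooted tree. Its \emph{nodes} are boxes $P=(A_P,B_P,I_P)$. We write $P'\preceq P$ if $P'$ is $P$ or a descendant of $P$, and we put $w_P=|P|^{2\gamma}$.

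For $S\subset A_P$ and $P'\preceq P$, let $S_{P'}=S\cap A_{P'}$. Let $\sw_{P'}(S)$ be the total number of swaps in $I_{P'}$ among the elements of $S_{P'}$. Applying (i) and (ii) level by level and summing geometric series, we get
\begin{equation}\label{budget}
\sum_{P'\preceq P}w_{P'}\sw_{P'}(S)\le s\,w_P|S|^2,
\end{equation}
\begin{equation}\label{cutting}
\sum_{P'\preceq P}w_{P'}|S_{P'}|^2\le2w_P|S||A_P|.
\end{equation}
The quantities we want to control are
$$\phi(P,S)=w_P|S||B_P|^{1/2}\qquad\text{and}\qquad\Phi(P,S)=\sum_{P'\preceq P}\phi(P',S_{P'}).$$

A \emph{cohort} at $P$ is a nonempty set $S\subset A_P$ together with a set $\mathcal L$ of proper descendants of $P$, none below another, each containing all of $S$. Define $\kappa$ by
$$\sum_{P'\in\mathcal L}w_{P'}|B_{P'}|=\kappa\,w_P|B_P|.$$
Apply (iii) to a single element of $S$. It shows that the members of $\mathcal L$ lying $k$ levels below $P$ contribute at most $4^{-k}$ to $\kappa$. In particular, $\kappa\le1$.

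We declare the nodes of $\mathcal L$ to be \emph{live} for the cohort. Recursively, let $P''$ be a child of a live node $P'$, with $S_{P''}\ne\emptyset$. Then $P''$ is \emph{live} if
$$|S_{P''}|^2\ge16\sw_{P'}(S),$$
and it is an \emph{exit} otherwise. Thus every node that meets $S$ and lies at or below $\mathcal L$ is live, or lies at or below an exit.

\begin{lemma}\label{cohort}
Every cohort satisfies
$$\sum_{P'\text{ live}}w_{P'}|B_{P'}|\le2\kappa\,w_P|B_P|\qquad\text{and}\qquad\sum_{P'\text{ exit}}\phi(P',S_{P'})\le6N\sqrt{s\kappa}\;\phi(P,S).$$
\end{lemma}

\begin{proof}
Let $P'$ be live and put $\sigma=\sw_{P'}(S)$. We claim that its live children $P''$ satisfy
$$\sum w_{P''}|B_{P''}|\le\tfrac12w_{P'}|B_{P'}|.$$
If $\sigma=0$, this follows from (iii). Otherwise, select each element of $S_{P'}$ independently with probability $1/(2\sqrt\sigma)$. The selected set fails to be a chain in $I_{P'}$ with probability at most $1/4$. It misses a given live child with probability at most $e^{-2}<1/4$. So with probability at least $1/2$ it is a chain that meets this child. Taking expectations in (iii) proves the claim, and the first inequality follows.

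Each live node has at most $N$ children. By the first inequality and (\ref{budget}),
$$\sum_{P'\text{ exit}}w_{P'}|B_{P'}|\le2N\kappa\,w_P|B_P|\qquad\text{and}\qquad\sum_{P'\text{ exit}}w_{P'}|S_{P'}|^2\le16Ns\,w_P|S|^2.$$
The Cauchy--Schwarz inequality gives the second inequality.
\end{proof}

\begin{lemma}\label{first}
For every node $P$ and every $S\subset A_P$,
$$\Phi(P,S)=O\left(\sqrt{\phi(P,S)\,\phi(P,A_P)}\right).$$
\end{lemma}

\begin{proof}
Fix $k\ge1$ with $6N\sqrt s\,2^{-k}\le1/2$. Partition $S$ according to which of the nodes $k$ levels below $P$ contain an element. This gives at most $M=2^{N^k}$ parts. Each part, together with those nodes on that level that contain it, is a cohort with $\kappa\le4^{-k}$.

Let $\Lambda(P,S)$ be the sum of $w_{P'}|B_{P'}|^{1/2}$ over all pairs $(a,P')$ with $a\in S_{P'}$ such that $P'\preceq P$ is fewer than $k$ levels below $P$ or is live for the cohort of $a$. The nodes of the first kind contribute at most $N^k\phi(P,S)$. By (\ref{cutting}), Lemma~\ref{cohort}, and Cauchy--Schwarz, the live nodes of one cohort contribute at most $2w_P(|S||A_P||B_P|)^{1/2}$. Hence, with $C_0=N^k+2M$,
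\begin{equation}\label{local}
\Lambda(P,S)\le C_0\sqrt{\phi(P,S)\,\phi(P,A_P)}.
\end{equation}

We now define sets $S(P')\subset A_{P'}$ for $P'\preceq P$, from the top down, starting with $S(P)=S$. Once $S(P')$ is known, split it into cohorts at $P'$ as above. Pass each of its elements to every exit of its cohort that contains it. For $P''\ne P$, let $S(P'')$ be the set of all elements passed to $P''$. By Lemma~\ref{cohort} and the choice of $k$,
$$\sum_{P'\preceq P}\phi(P',S(P'))\le\phi(P,S)+\frac12\sum_{P'\preceq P}\phi(P',S(P')),$$
so this sum is at most $2\phi(P,S)$.

Suppose $a\in S_{P''}$, and let $P'$ be the last node on the path from $P$ to $P''$ with $a\in S(P')$. Then the pair $(a,P'')$ is counted in $\Lambda(P',S(P'))$, since otherwise $a$ would have been passed further down the path. By (\ref{local}) and Cauchy--Schwarz,
$$\Phi(P,S)\le\sum_{P'\preceq P}\Lambda(P',S(P'))\le C_0\sqrt{2\phi(P,S)\,\Phi(P,A_P)}.$$
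Taking $S=A_P$ gives $\Phi(P,A_P)\le2C_0^2\phi(P,A_P)$. Substituting this back proves the lemma.
\end{proof}

Lemma~\ref{first} already gives a cover with $O(n^{3/2+4\gamma})$ vertices. To get below $3/2$, we apply Lemma~\ref{cohort} once more, to cohorts for which $\kappa$ is polynomially small on average.

\begin{proof}[Proof of Theorem \ref{cover}]
We may assume $n\ge2$. Let $w=n^{4\gamma}$ be the weight of the root, and let $R=n^{1/(8D)}$. By Lemma~\ref{first}, its version with the sides exchanged, and Cauchy--Schwarz,
\begin{equation}\label{global}
\sum_Pw_P|A_P||B_P|^{1/2}=O(wn^{3/2})\qquad\text{and}\qquad\sum_Pw_P|P|^{3/4}=O(wn^{3/2}).
\end{equation}

Call a node \emph{large} if $|P|>n^2/R$. By (\ref{global}), there are $O(R)$ large nodes. Let $\mathcal L$ consist of the children of large nodes that are not large themselves. The $O(R)$ tests of the large nodes determine which members of $\mathcal L$ contain a given element of $U$. By Lemma~\ref{shatter}, they divide $U$ into $O(R^D)$ classes. Each class $S$, together with the members of $\mathcal L$ that contain it, is a cohort at the root. Denote its parameter by $\kappa_S$. By (\ref{global}),
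$$wn\sum_S|S|\kappa_S=\sum_{P\in\mathcal L}w_P|P|=O\left((n^2/R)^{1/4}\,wn^{3/2}\right).$$
So $\sum_S|S|\kappa_S=O(nR^{-1/4})$, and therefore $\sum_S|S|\sqrt{\kappa_S}=O(nR^{-1/8})$.

Let $A^*_P$ be the set of all $a\in A_P$ such that $P$ is an exit for the cohort of $a$. Lemma~\ref{cohort} gives $\sum_P\phi(P,A_P^*)=O(wn^{3/2}R^{-1/8})$. By Lemma~\ref{first}, Cauchy--Schwarz, and (\ref{global}),
\begin{equation}\label{exits}
\sum_P\Phi(P,A^*_P)=O(wn^{3/2}R^{-1/16}).
\end{equation}

Call a node \emph{balanced} if $|A_P|\le|B_P|^{D+1}$ and $|B_P|\le|A_P|^{D+1}$. We bound $\sum|A_P|$ over the balanced nodes. Those with $|B_P|\ge R$ contribute $O(wn^{3/2}R^{-1/2})$, by (\ref{global}). Each of the others has $|A_P|\le R^{D+1}$ and $|P|\le R^{D+2}\le n^2/R$, so it lies at or below $\mathcal L$. These nodes are of two kinds.
\begin{itemize}
\item Nodes that are live for some cohort. By Lemma~\ref{cohort} there are $O(R^Dwn)$ of them. They contribute $O(R^{2D+1}wn)=O(wn^{11/8})$.
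\item Nodes that are live for no cohort. Every $a\in A_P$ then belongs to $A^*_{P'}$ for some $P'$ with $P\preceq P'$. So their contribution is bounded by (\ref{exits}).
\end{itemize}
The same argument applies with the sides exchanged. Hence
\begin{equation}\label{balanced}
\sum_{P\text{ balanced}}(|A_P|+|B_P|)=O(wn^{3/2}R^{-1/16})=O(n^{3/2-1/(256D)}).
\end{equation}

Finally, stop the recursion at the first unbalanced node $P$ on each branch. Suppose that $|A_P|>|B_P|^{D+1}$, the other case being symmetric. By Lemma~\ref{shatter}, the tests $(b,I_P)$ with $b\in B_P$ divide $A_P$ into $O(|B_P|^D)$ classes, each with a common neighborhood in $P$. This covers the edges of $P$ by bicliques with $|A_P|+O(|B_P|^{D+1})=O(|A_P|)$ vertices in total.

The root is balanced, and each balanced node has at most $N$ bicliques and at most $N$ children. So we obtain a cover of $G$ whose total number of vertices is at most a constant times (\ref{balanced}).
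\end{proof}

\section{Curves with polylogarithmically many crossings}\label{secpoly}

In this section we prove Theorem~\ref{polylog}. The construction is a randomized version of the recursive halving used by Fox, Frati, Pach, and Pinchasi \cite{FFPP} to produce many tangencies with few crossings in total.

\begin{lemma}\label{list}
Let $|A|=|B|=2^k$ with $k\ge1$. The pairs in $A\times B$ can be listed so that, for any two elements of the same side, their occurrences in the list alternate $O(k^3)$ times.
\end{lemma}

\begin{proof}
Split $A$ and $B$ into random halves. Concatenate lists for the four products of halves, built recursively with independent choices. Fix two elements of the same side. Let $Z_k$ be the number of recursive calls in which both are present and are put in different halves. All their occurrences lie in these calls, so they alternate at most $4Z_k$ times.

We have $Z_1=1$. For $j\ge2$, the variable $Z_j$ equals $1$ with probability at least $1/2$, and otherwise it is the sum of two independent copies of $Z_{j-1}$. Put $z=1+k^{-2}$. Then $\mathbb Ez^{Z_j}\le1+j/k^2$ for $j\le k$, by induction, since
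$$\frac z2+\frac12\left(1+\frac{j-1}{k^2}\right)^2\le1+\frac j{k^2}.$$
As $z^{k^2}\ge2$, we get $\Pr[Z_k\ge(2k+2)k^2]\le2^{-2k-1}$. A union bound over the fewer than $2^{2k}$ pairs completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polylog}]
The upper bound is the count of Pach and T\'oth \cite{PT} for arbitrary curves. For the lower bound we realize, as they do, every graph whose vertex set is a union of four cliques. There are at least $2^{(3/4+o(1))\binom n2}$ such graphs. After adding vertices, to be deleted later, we may assume that each clique has $2^k\le2n$ vertices.

Consider the segments $[0,9]\times\{0\}$, $[0,5]\times\{1\}$, $[3,7]\times\{2\}$, and $[0,9]\times\{3\}$. Any two of them can be joined by a narrow vertical corridor that avoids the other two, and the six corridors can be given disjoint $x$-ranges. Replace the segments by four thin bundles of $2^k$ curves. Reverse the order of each bundle once, so that it forms a clique.

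In the corridor between an upper bundle $A$ and a lower bundle $B$, go through the list of Lemma~\ref{list} from left to right. For the entry $(a,b)$, move $a$ to the bottom of $A$ and $b$ to the top of $B$, keeping the order of the other curves. If $ab$ is to be an edge, let $a$ send down a thin spike that touches $b$. Within a corridor, two curves of the same bundle cross at most once more than they alternate in the list. So any two curves have $O(k^3)$ common points in all.
\end{proof}

\section{Concluding remarks}

Let $\alpha_t=\limsup_{n\to\infty}\log\log g_t(n)/\log n$. By (\ref{fps}) we have $\alpha_1=4/3$, and our results give
$$\frac32-\frac C{(\log t)^{1/3}}\le\alpha_t\le\frac32-\frac ct\qquad(t\ge2).$$
The two error terms are far apart. The upper one has the same order as in the incidence bound $O(n^{3/2-1/(4t+2)})$ of Pach and Sharir \cite{PS}. It would be interesting to find the true rate, and the smallest $t$ with $\alpha_t>4/3$.

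Theorem~\ref{upper} extends to curves made of a bounded number of $x$-monotone arcs, such as closed convex curves without vertical segments, by applying it to the arcs. We have not been able to prove it for arbitrary $t$-intersecting curves. The obstacle is that pairwise disjoint curves need not be linearly ordered, which Claim~\ref{peaks} requires. Theorem~\ref{lower} shows that no exponent below $3/2$ could hold for all $t$ in that setting either.

Finally, the count passes from $2^{O(n^{3/2})}$ for constant $t$ to $2^{\Theta(n^2)}$ for $t$ of order $\log^3n$. We do not know where in this range the change takes place.

\end{document}
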